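\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{defn}{Definition}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\mass}{\mathbf{M}}
\DeclareMathOperator{\dist}{dist}
\newcommand\res{\mathop{\hbox{\vrule height 6pt width .5pt depth 0pt
\vrule height .5pt width 6pt depth 0pt}}\nolimits}
\newenvironment{pf}[1][Proof]{\par\medskip\noindent\textbf{#1:}\\}{\hfill$\square$\par\medskip}
\newenvironment{rem}{\par\medskip\noindent\textbf{Remark:}\\}{\par\medskip}

\begin{document}

\title{A short proof of the uniqueness of tangent cones for calibrated $2$-cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Pumberger and Rivi\`ere that an integral
$2$-cycle calibrated by a form, closed or not, has a unique tangent cone at every
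point, and that its mass ratio converges at a power rate. The proof rests on one
inequality for closed curves in the sphere, which follows from Parseval's identity.
An example shows that uniqueness fails for normal cycles.
\end{abstract}

\section{Introduction}

Let $(M,g)$ be a smooth Riemannian manifold of dimension $m$. By an integral
$2$-cycle in $M$ we mean an integer multiplicity rectifiable $2$-current $C$ of
locally finite mass with $\partial C=0$. It acts on $2$-forms by
$$
C(\psi)=\int\langle\psi,\tau\rangle\,d\|C\|\ ,
$$
where $\|C\|$ is the mass measure and $\tau$ is the unit simple $2$-vector orienting
the approximate tangent plane. We write $\mass$ for the mass of a current. The comass
$\|\psi\|_*$ of a form is the supremum of its values on unit simple vectors.

\begin{defn}
Let $\omega$ be a $2$-form with $\|\omega\|_*\leq 1$, not necessarily closed. The
cycle $C$ is calibrated by $\omega$ if $(C\res U)(\omega)=\mass(C\res U)$ for all
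relatively compact open sets $U$. Equivalently, $\langle\omega,\tau\rangle=1$ holds
$\|C\|$-almost everywhere.
\end{defn}

Such cycles are also called semicalibrated. Examples are pseudoholomorphic curves in
almost Hermitian manifolds and special Legendrian cycles in $S^5$.

To blow up $C$ at a point $x_0$, take normal coordinates centered at $x_0$ and let
$C_r$ be the push-forward of $C$ under $x\mapsto x/r$. A tangent cone at $x_0$ is a
weak limit of $C_{r_n}$ along a sequence $r_n\to0$. One asks whether this limit
depends on the sequence, and how fast the mass ratio converges. D.~Pumberger and
T.~Rivi\`ere \cite{PR05,PR10} answered both questions. The purpose of this paper is
to reprove their result in the following form.

\begin{thm}\label{uniqueness}
Let $C$ be an integral $2$-cycle in $M$ calibrated by a locally Lipschitz form
$\omega$, and let $x_0\in M$. Then $C_r$ converges weakly as $r\to0$. The limit
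$C_\infty$ is an integral cycle, invariant under dilations and calibrated by
$\omega(x_0)$. In particular the tangent cone to $C$ at $x_0$ is unique.
\end{thm}

\begin{thm}\label{rate}
Under the same hypotheses there are an integer $Q\geq0$ and constants $K,r_0>0$
such that, for $0<r\leq r_0$,
$$
\bigg|\frac{\mass(C\res B_r(x_0))}{r^2}-\pi Q\bigg|\leq Kr^\gamma\ ,
\qquad \gamma=\frac1{2Q+2}\ .
$$
\end{thm}

In the preprint \cite{PR05} the rate is stated for integral cycles, but uniqueness
is stated for all calibrated \emph{normal} cycles. In that generality the statement
is false, as follows from work of C.~Kiselman \cite{Ki} (see also the introduction
of \cite{Be1}), and the published version \cite{PR10} states it for integral cycles.
We give an explicit counterexample in section \ref{normal}. The preprint also
contains a separate result on $J$-holomorphic maps, which we do not consider.

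There are three earlier routes to uniqueness with a rate. Pumberger and Rivi\`ere
approximate the cycle by a pseudoholomorphic one and project it to
$\mathbf{CP}^{n-1}$. They then fill holes, using a Poincar\'e inequality on the
closed curves that make up a spherical slice. C.~Bellettini \cite{Be1,Be2,Be3}
constructs an almost complex structure, a polar foliation by pseudoholomorphic disks
and a blow-up of the ambient manifold. He obtains an exponent comparable to $1/Q$.
C.~De~Lellis, E.~Spadaro and L.~Spolaor \cite{DSS} treat all almost minimizing
$2$-currents by extending the epiperimetric inequality of B.~White \cite{Wh}. To get
the rate, each of these proofs first classifies the tangent cones and uses a
compactness argument to confine the current to a neighborhood of one of them.

The proof below needs none of these preparations. If an integral $1$-cycle in the
unit sphere has mass $2\pi\ell$ and encloses symplectic area $\pi a$, we show that
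$$
\ell^2\geq a^2+\tfrac12\dist(a,\Z)\ .
$$
The cycle is not assumed to be close to a union of circles. Applied to the slices of
$C$, this turns the monotonicity formula into a differential inequality for the mass
ratio alone, which gives both the integrality of the density and the rate.

Several of the ideas are borrowed. The decomposition of slices into closed curves is
used in \cite{Wh} and \cite{PR05}. Deriving monotonicity from the radial primitive
of a constant calibration goes back to Harvey and Lawson \cite{HL}. Our Fourier
computation extends Hurwitz's proof of the isoperimetric inequality \cite{Hu}. The
gap between consecutive Fourier modes is also the source of decay in \cite{Wh} and
in \cite[Proposition 5.2]{DS}, and obtaining decay from an inequality between action
and length is standard for $J$-holomorphic curves \cite[Chapter 4]{MS}. That a rate
implies uniqueness is classical \cite[Theorem 3]{Wh}. What we add is the inequality
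above, obtained by expanding the curve itself in its arclength parameter, and its
direct use in the monotonicity formula.

Section \ref{proofs} contains the proofs of both theorems, beginning with the rate.
Section \ref{normal}, on normal cycles, is independent of it.

\section{Proofs of theorems \ref{uniqueness} and \ref{rate}}\label{proofs}

\subsection{Preliminaries}

In normal coordinates at $x_0$ the geodesic balls about $x_0$ are the Euclidean
balls $B_r$, and $g_{ij}=\delta_{ij}+O(|x|^2)$. The Riemannian and Euclidean masses
of $C\res B_r$ therefore differ by a factor $1+O(r^2)$, which does not affect
theorem \ref{rate}. From now on $\mass$, $\|C\|$ and $\tau$ refer to the Euclidean
metric. The constant form $\omega_0:=\omega(x_0)$ has Euclidean comass at most $1$.
The calibration condition reads $\langle\omega(x),\tau(x)\rangle=|\tau(x)|_{g(x)}$,
so that $\langle\omega_0,\tau(x)\rangle=1+O(|x|)$. After one fixed dilation we may
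assume that $C$ is a cycle of finite mass in $B_1\subset\R^m$ and that
\begin{equation}\label{H}
1-\frac{|x|}2\leq\langle\omega_0,\tau(x)\rangle\leq1
\qquad\text{for $\|C\|$-a.e. }x\in B_1\ .
\end{equation}
Nothing else about $\omega$ or $g$ will be used. The letter $K$ denotes constants
that may depend on $C$ and change from line to line.

We use two standard facts about integral currents.

\medskip\noindent
\emph{Slicing} (\cite[4.3]{Fe}, \cite[\S28]{Si}). For a.e.\ $r\in(0,1)$ the current
$S_r:=\partial(C\res B_r)$ is an integral $1$-cycle supported in $\partial B_r$. If
$\sigma(x)\in[0,1]$ is the length of the orthogonal projection of $x/|x|$ onto the
plane $\tau(x)$, then
\begin{equation}\label{coarea}
\int_s^r\mass(S_t)\,dt=\int_{B_r\setminus B_s}\sigma\,d\|C\|\ ,
\qquad 0\leq s<r<1\ .
\end{equation}

\noindent
\emph{Decomposition} (\cite[4.2.25]{Fe}). A compactly supported integral $1$-cycle
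$S$ in $\R^m$ is the sum of at most countably many closed Lipschitz curves, which
lie in its support and whose lengths add up to $\mass(S)$.

\medskip
Finally, let $X(x)=x$ be the position vector field and put
$\lambda:=\iota_X\omega_0$, that is, $\lambda_x(v)=\omega_0(x,v)$. Then
$d\lambda=2\omega_0$.

\subsection{An inequality for $1$-cycles in the sphere}

\begin{lemma}\label{key}
Let $S$ be an integral $1$-cycle supported in the unit sphere of $\R^m$, and set
$\ell:=\mass(S)/2\pi$ and $a:=S(\lambda)/2\pi$. Then
\begin{equation}\label{gap}
\ell^2-a^2\geq\tfrac12\dist(a,\Z)\ .
\end{equation}
In particular, if $a\geq0$, then
\begin{equation}\label{gap2}
\ell-a\geq\frac{\dist(a,\Z)}{4a+1}\ .
\end{equation}
\end{lemma}

\begin{pf}
Suppose first that $S$ is a single closed curve. Parametrize it with constant speed
$\ell$ by $c:\R/2\pi\Z\to\R^m$ and expand
$$
c(t)=u_0+\sum_{k\geq1}(u_k\cos kt+v_k\sin kt)\ ,\qquad u_k,v_k\in\R^m\ .
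$$
Put $p_0:=|u_0|^2$ and $p_k:=\frac12(|u_k|^2+|v_k|^2)$ for $k\geq1$. Since $|c|=1$
and $|c'|=\ell$, Parseval's identity gives
$$
\sum_{k\geq0}p_k=1\ ,\qquad \sum_{k\geq0}k^2p_k=\ell^2\ ,\qquad
a=\frac1{2\pi}\int_0^{2\pi}\omega_0(c,c')\,dt=\sum_{k\geq1}k\,\omega_0(u_k,v_k)\ .
$$
The comass bound gives $|\omega_0(u_k,v_k)|\leq|u_k|\,|v_k|\leq p_k$, so
$|a|\leq\sum kp_k$. Let $j$ be the integer part of $|a|$. The product of two
consecutive integers is never negative, and hence
$$
0\leq\sum_{k\geq0}(k-j)(k-j-1)\,p_k\leq\ell^2-(2j+1)|a|+j(j+1)\ .
$$
This can be rewritten as
$$
\ell^2-a^2\geq(|a|-j)(j+1-|a|)\ .
$$
The smaller factor on the right is $\dist(a,\Z)$ and the larger is at least
$\frac12$. This proves (\ref{gap}) for one curve.

In general, decompose $S$ into closed curves, so that $\ell=\sum\ell_i$ and
$a=\sum a_i$. By the case just proved $\ell_i\geq|a_i|$, so all terms of the double
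sum below are nonnegative. Keeping only the diagonal terms and using the
subadditivity of $\dist(\cdot,\Z)$, we get
$$
\ell^2-a^2=\sum_{i,n}(\ell_i\ell_n-a_ia_n)\geq\sum_i(\ell_i^2-a_i^2)
\geq\tfrac12\sum_i\dist(a_i,\Z)\geq\tfrac12\dist(a,\Z)\ .
$$

For (\ref{gap2}), write $\delta:=\frac12\dist(a,\Z)\leq\frac14$ and note that
$$
\ell-a\geq\sqrt{a^2+\delta}-a=\frac{\delta}{\sqrt{a^2+\delta}+a}
\geq\frac{\delta}{2a+\frac12}\ .
$$
\end{pf}

\subsection{The monotonicity formula}

For $0<r<1$ define
$$
b(r):=(C\res B_r)(\omega_0)\ ,\qquad a(r):=\frac{b(r)}{\pi r^2}\ ,\qquad
F(r):=e^r a(r)\ ,
$$
and, for a.e.\ $r$, $\ell(r):=\mass(S_r)/2\pi r$. By (\ref{H}), $b$ is nonnegative
and nondecreasing. Since $e^r(1-\frac r2)\geq1$ on $[0,1]$, (\ref{H}) also gives
\begin{equation}\label{sandwich}
a(r)\leq\frac{\mass(C\res B_r)}{\pi r^2}\leq F(r)\ .
\end{equation}

\begin{prop}\label{mono}
The function $F$ is nondecreasing. For a.e.\ $r\in(0,1)$ we have $\ell(r)\geq a(r)$
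and
\begin{equation}\label{ode}
rF'(r)\geq\frac{2\dist(F(r),\Z)}{4F(r)+1}-\frac r2\ .
\end{equation}
\end{prop}

\begin{pf}
We have $S_r(\lambda)=(C\res B_r)(d\lambda)=2b(r)$. Thus the slice $S_r$, dilated to
the unit sphere, has mass $2\pi\ell(r)$ and takes the value $2\pi a(r)$ on
$\lambda$. So lemma \ref{key} applies to $\ell=\ell(r)$ and $a=a(r)$, and in
particular $\ell\geq a$.

By (\ref{H}) and (\ref{coarea}),
$b(r)-b(s)\geq(1-\frac r2)\int_s^r\mass(S_t)\,dt$ for $s<r$. Hence
$b'\geq(2-r)\pi r\ell$ almost everywhere, that is, $ra'\geq(2-r)\ell-2a$. Therefore
\begin{equation}\label{basic}
rF'=e^r(ra'+ra)\geq e^r(2-r)(\ell-a)\geq2(\ell-a)\geq0\ .
\end{equation}
Now $F=wb$ with $w=e^r/\pi r^2$ smooth and positive and $b$ nondecreasing, so
$$
F(r)-F(s)=\int_s^r w\,db+\int_s^r w'b\,dt\geq\int_s^rF'\,dt\geq0\ .
$$
Finally, $0\leq F-a=(1-e^{-r})F\leq rF$. By (\ref{basic}) and (\ref{gap2}),
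$$
rF'\geq\frac{2\dist(a,\Z)}{4F+1}\geq\frac{2\dist(F,\Z)-2rF}{4F+1}
\geq\frac{2\dist(F,\Z)}{4F+1}-\frac r2\ .
$$
\end{pf}

\subsection{Obtaining a rate of convergence}

\begin{pf}[Proof of theorem \ref{rate}]
Let $Q:=\lim_{r\to0}F(r)\geq0$. If $Q$ were not an integer, the right-hand side of
(\ref{ode}) would have a positive limit as $r\to0$, and $F'$ would not be integrable
near $0$. This is impossible for a bounded monotone function, so $Q\in\Z$.

Choose $r_0<1$ with $F(r_0)\leq Q+\frac12$. On $(0,r_0]$ we then have
$\dist(F,\Z)=F-Q$ and $2/(4F+1)\geq\gamma$, where $\gamma=1/(2Q+2)\leq\frac12$. By
(\ref{ode}), the positive increasing function $E(r):=F(r)-Q+r$ satisfies
$$
rE'\geq\gamma(F-Q)+\frac r2\geq\gamma E\qquad\text{a.e.\ on }(0,r_0)\ .
$$
As $\log E$ is increasing, $\log E(r_0)-\log E(r)\geq\int_r^{r_0}\gamma\,dt/t$.
Hence $E(r)\leq Kr^\gamma$. Since also $a(r)=e^{-r}F(r)\geq(1-r)Q$, we obtain from
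(\ref{sandwich})
\begin{equation}\label{decay}
(1-r)Q\leq a(r)\leq\frac{\mass(C\res B_r)}{\pi r^2}\leq Q+Kr^\gamma\ ,
\qquad 0<r\leq r_0\ ,
\end{equation}
which proves the theorem.
\end{pf}

\subsection{Uniqueness of the tangent cone}

\begin{pf}[Proof of theorem \ref{uniqueness}]
We first show that the tangent planes of $C$ are almost radial. For $r\leq r_0$,
formula (\ref{coarea}), the inequality $\ell\geq a$ and (\ref{decay}) give
\begin{align*}
\int_{B_r}(1-\sigma)\,d\|C\|&=\mass(C\res B_r)-2\pi\int_0^rt\,\ell(t)\,dt\\
&\leq\pi r^2(Q+Kr^\gamma)-2\pi Q\int_0^rt(1-t)\,dt\ \leq\ Kr^{2+\gamma}\ .
\end{align*}
On $B_r$ we have $|x\wedge\tau|^2=|x|^2(1-\sigma^2)\leq2r^2(1-\sigma)$. Since
$\mass(C\res B_r)\leq Kr^2$, the Cauchy--Schwarz inequality yields
\begin{equation}\label{radial}
\int_{B_r}|x\wedge\tau|\,d\|C\|\leq Kr^{3+\gamma/2}\ .
\end{equation}

Now let $\psi$ be a smooth $2$-form with compact support in a ball $B_R$, and let
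$r<r_0/R$. We differentiate
$C_r(\psi)=r^{-2}\int\langle\psi(x/r),\tau(x)\rangle\,d\|C\|$ under the integral
sign. By Cartan's formula $L_X\psi=d\iota_X\psi+\iota_Xd\psi$ and $\partial C=0$,
$$
r\frac d{dr}C_r(\psi)=-C_r(L_X\psi)=-C_r(\iota_Xd\psi)
=-\frac1{r^3}\int_{B_{Rr}}\langle d\psi(x/r),x\wedge\tau\rangle\,d\|C\|\ .
$$
So (\ref{radial}) gives
$$
\Big|\frac d{dr}C_r(\psi)\Big|\leq KR^{3+\gamma/2}\,\|d\psi\|_*\,r^{\gamma/2-1}\ .
$$
The right-hand side is integrable at $r=0$. Hence
$C_\infty(\psi):=\lim_{r\to0}C_r(\psi)$ exists for every $\psi$, and this is the
uniqueness assertion.

The remaining properties of $C_\infty$ are routine. By (\ref{decay}),
$\mass(C_r\res B_R)\to\pi QR^2$ for every $R$. So $C_\infty$ is an integral cycle by
the Federer--Fleming closure theorem \cite[4.2.16]{Fe}. Moreover no mass accumulates
at $\partial B_1$, so $C_r\res B_1$ also converges to $C_\infty\res B_1$. The limit
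is invariant under dilations because $(C_r)_s=C_{rs}$. For a test function
$\chi\geq0$, (\ref{H}) and the lower semicontinuity of mass give
$$
C_\infty(\chi\omega_0)=\lim_{r\to0}\int\chi\,d\|C_r\|\geq\int\chi\,d\|C_\infty\|\ ,
$$
so $C_\infty$ is calibrated by $\omega_0$.
\end{pf}

\section{The case of normal $2$-cycles}\label{normal}

Lemma \ref{key} fails for real multiplicities: a calibrated great circle with
multiplicity $\frac12$ has $\ell=a=\frac12$. Theorem \ref{uniqueness} fails as well.
This is due to Kiselman \cite{Ki}, and we include a simple example of the same kind.
Recall that if $u\not\equiv-\infty$ is plurisubharmonic on $\mathbf{C}^2$, then
$dd^cu$ is a closed positive $(1,1)$-current. By Wirtinger's inequality it is a
$2$-cycle of locally finite mass calibrated by the standard K\"ahler form \cite{HL}.

\begin{prop}
There is a plurisubharmonic function $u$ on $\mathbf{C}^2$ such that $T=dd^cu$ has
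two different tangent cones at the origin.
\end{prop}

\begin{pf}
For $t\leq-1$ put
$$
h_2(t):=t-2\log|t|\ ,\qquad h_1(t):=h_2(t)+\sin\log|t|\ ,
$$
and extend both to $C^1$ functions on $\R$ that are affine for $t\geq-1$. For $t<-1$
we have $h_2''=2/t^2$ and $h_1''\geq(2-\sqrt2)/t^2$. Also $1\leq h_i'\leq4$ on $\R$,
and $h_i'(t)\to1$ as $t\to-\infty$. The $h_i$ are thus convex and increasing, so
$$
u(z):=\max\{h_1(\log|z_1|),\,h_2(\log|z_2|)\}
$$
is plurisubharmonic. The dilations of $T$ are $T_r=dd^cu_r$, where
$u_r(z):=u(rz)-h_2(\log r)$.

Fix $\kappa\in\{0,1\}$, choose $t_n\to-\infty$ with $\sin\log|t_n|=\kappa$, and put
$r_n:=e^{t_n}$. For each $s\in\R$ the difference $h_i(t_n+s)-h_i(t_n)$ tends to $s$
and is bounded in absolute value by $4|s|$. By dominated convergence,
$$
u_{r_n}\to v_\kappa:=\max\{\kappa+\log|z_1|,\,\log|z_2|\}
\qquad\text{in }L^1_{\rm loc}\ ,
$$
and so $T_{r_n}\rightharpoonup dd^cv_\kappa$. The function $v_\kappa$ is
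pluriharmonic off the cone $\{e^\kappa|z_1|=|z_2|\}$ and is not smooth near any of
its points. This cone is therefore the support of $dd^cv_\kappa$, and the limits for
$\kappa=0$ and $\kappa=1$ are different.
\end{pf}

\begin{rem}
One can also arrange finite total mass. Since $u$ has logarithmic growth, $T$ extends
to a closed positive current on $\mathbf{CP}^2$. Embed $\mathbf{CP}^2$ isometrically
in some $\R^m$ and extend the Fubini--Study form to a smooth form of comass $1$, as
in \cite[Lemma 1.1]{DSS}. The image of the current is a compactly supported
calibrated normal $2$-cycle in $\R^m$ with two different tangent cones at one point.
\end{rem}

\end{document}
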